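\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{prob}{Problem}

\begin{document}
\title{Locally Compact Dowker Spaces and the Size of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a locally compact, first countable, collectionwise normal Dowker space of size $2^{\aleph_0}$, assuming only that there is no weakly Mahlo cardinal $\leq 2^{\aleph_0}$. In particular there is such a space whenever $2^{\aleph_0}<\aleph_\omega$, and hence under $\mathrm{MM}(S)[S]$.
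\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 AMS Math.\ Subj.\ Class.\ Primary 54D15, 54D20, 54D45, 54G20; Secondary 54A35, 03E75.}
\footnotetext{Key words and phrases: Dowker space, locally compact, first countable, point-countable base, weakly Mahlo cardinal, elementary submodel, $\mathrm{PFA}(S)[S]$.}}

\section{Introduction}

A \emph{Dowker space} is a normal Hausdorff space which is not countably paracompact. Several have been constructed in ZFC \cite{Rudin,Balogh96,Balogh98,KS,Pspace}, but none of them is first countable or locally compact. Whether ZFC yields examples with these properties is a central part of the \emph{small Dowker space problem}; see \cite{RudinSurvey,Szeptycki}. The classical examples come from the following hypotheses.
\begin{description}
\item[First countable:] a Souslin tree (see \cite{RudinSurvey}); CH \cite{JKR}; $\mathfrak p=2^{\aleph_0}$ \cite{Bell}.
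\item[Locally compact:] $\diamondsuit$ \cite{JKR}; MA plus a diamond principle at $2^{\aleph_0}$ \cite{Weiss}; the absence of inner models with measurable cardinals \cite{Good}.
\end{description}
In the other direction, Tall \cite{Tall} excluded many kinds of locally compact Dowker spaces by forcing with a coherent Souslin tree $S$ over a model of a forcing axiom. His models, and the models of $\mathrm{MM}(S)[S]$ in \cite{DT}, are natural candidates for having no locally compact Dowker spaces at all. We shall show that they do have such spaces. So does every model in which the continuum is not extremely large. Write $\cc=2^{\aleph_0}$.

\begin{main}
Suppose there is no weakly Mahlo cardinal $\leq\cc$. Then:
\begin{enumerate}
\item[1)] There is a locally compact, locally countable (hence first countable), collectionwise normal Dowker space of size $\cc$ which includes no perfect pre-image of $\omega_1$.
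\item[2)] There is a locally metrizable, collectionwise normal Dowker space of size $\cc$ with a point-countable base.
\end{enumerate}
\end{main}

Recall that a regular uncountable cardinal is \emph{weakly Mahlo} if the regular cardinals below it form a stationary set. Our hypothesis thus holds whenever $\cc$ is at most the first weakly inaccessible cardinal. No guessing principle or other cardinal arithmetic is assumed. We do not know whether the hypothesis can be removed.

Several ingredients of the proof are familiar. As in \cite{JKR,deCaux}, normality and the failure of countable paracompactness both come from the fact that any two ``big'' closed sets meet. Replacing sets by their traces on countable elementary submodels is Balogh's method \cite{Balogh96,Balogh98}. Our interlaced chains of submodels descend from the entwined sequences of Navy \cite{Navy} and Fleissner \cite{Fleissner}, and our records are a variant of Todorcevic's walks \cite{Walks}. Local compactness is obtained by van Douwen's technique \cite{vD}.

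In Section 2 we attach a finite record to each subset of a set of size $\cc$, and compare the records made by two chains of submodels. In Section 3 we assemble records into finite trees, called cells, which will index the basic open sets. In Section 4 we prove the main combinatorial result, the existence of generic points. In Section 5 we deduce the Main Theorem. In Section 6 we return to $\mathrm{PFA}(S)[S]$.

\section{Records}

We assume from now on that there is no weakly Mahlo cardinal $\leq\cc$. For each limit ordinal $\lambda\leq\cc$ fix a club $C_\lambda\subseteq\lambda$ of order type $\cf\lambda$, such that \emph{if $\lambda$ is regular and uncountable, then $C_\lambda$ contains no regular cardinal}. This is our only use of the assumption.

Let $H$ be the least set which includes $\cc+1$ and contains each of its own countable subsets. It is transitive, is closed under countable sequences, and has size $\cc$. Fix bijections $\iota:H\to\cc$ and $e:H\to\mc P(\omega)$. We well-order $H$ by means of $\iota$.

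Fix a sufficiently large regular $\chi$. A \textbf{submodel} is a countable $N\prec H(\chi)$ containing $H$, $\iota$, $e$ and $\langle C_\lambda\rangle$. A \textbf{hull} is a set $N\cap H$, where $N$ is a submodel. Hulls are members of $H$.

We consider two sorts of objects $z$, which we regard as distinct: subsets $\Phi$ of $H$, and ordinals $\xi<\cc$. For $a\in H$ we define an ordinal $\pi_a(z)<\cc$. Let $\pi_a(\Phi)=\iota(\Phi\cap a)$ if $a$ is countable. For $a=(0,\beta),\dots,(4,\beta)$, with $\beta\leq\cc$, let $\pi_a(\xi)$ be respectively
\[
\sup(C_\beta\cap\xi),\quad \otp(C_\beta\cap\xi),\quad \sup(C_\xi\cap\beta),\quad \min(C_\xi\setminus\beta),\quad \cf\xi,
\]
provided this is defined and less than $\xi$. In all other cases $\pi_a(z)=0$.

\begin{defn}
For a hull $M$, let $j(M,z)$ be the least $a\in M$ such that either $\pi_a(z)\notin M$, or $z$ is an ordinal and $a=z$. If there is no such $a$, we write $j(M,z)=*$ and say $z$ is \textbf{free} over $M$.
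\end{defn}

Thus an ordinal free over $M$ is not in $M$. The first lemma is immediate.

\begin{lem}\label{up}
Let $M\subseteq M'$ be hulls. If $z$ is free over $M$ and $j(M',z)\in M\cup\{*\}$, then $z$ is free over $M'$.
\end{lem}

\begin{lem}\label{free}
Let $\xi$ be free over $M$, and let $\lambda$ be the least ordinal in $M$ above $\xi$.
\begin{itemize}
\item[a)] $\lambda$ is regular and uncountable, $\xi$ is a limit point of $C_\lambda$, and $\cf\xi\in M$.
\item[b)] If $\cf\xi=\omega$, then $\xi=\sup(M\cap\lambda)$.
\item[c)] If $\xi$ is also free over a hull $M'$ containing $\lambda$, then $M'\cap\lambda\subseteq\xi$.
\end{itemize}
\end{lem}

\begin{proof}
a) Since $\cc\in M$, $\lambda$ exists, and it is clearly a limit ordinal. By elementarity, $\sup(C_\lambda\cap\xi)$ exceeds every member of $M\cap\lambda$, so is not in $M$. By freeness it equals $\xi$. Hence $\xi\in C_\lambda$. Now $\otp(C_\lambda\cap\xi)\notin M$, since otherwise $\xi\in M$. So this order type also equals $\xi$. Then $\xi<\cf\lambda\in M$, whence $\cf\lambda=\lambda$. By the choice of $C_\lambda$ we have $\cf\xi<\xi$, so $\cf\xi\in M$ by freeness.

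b) Repeated use of the maps $\pi_{(3,\beta)}$ shows $C_\xi\subseteq M$.

c) The least ordinal $\lambda'\in M'$ above $\xi$ is regular by a). If $\lambda'<\lambda$, then $\lambda'\notin C_\lambda$, so $\sup(C_\lambda\cap\lambda')$ is in $M'\cap[\xi,\lambda')$, which is empty.
\end{proof}

\begin{defn}
A \textbf{frame} is a tuple $f=(t,M_0,M_1,M_2,M_3)$, where $t\subseteq H$ is finite and $M_0\in M_1\in M_2\in M_3$ are hulls. Let $z$ be a subset of $H$, or an ordinal in $\cc\setminus M_0$. Put
\[
v=M_0\cap\{\pi_a(z):a\in t\},\qquad j_i=j(M_i,z)\quad(i\leq2).
\]
The \textbf{record} $R_f(z)$ is the following finite sequence.
\begin{itemize}
\item[i)] If $j_0\neq*$, it is the entry $(v,j_0)$ followed by $R_f(\pi_{j_0}(z))$.
\item[ii)] If $z=\Phi$, $j_0=*$ and $j_1\neq*$, it is the single entry $(v,j_1)$.
\item[iii)] If $z=\Phi$ and $j_0=j_1=*$, it is the single entry $(v,E)$, where $E=\Phi\cap M_0$. We call such a record \textbf{smooth}, with \textbf{trace} $E$. Note that $E\in M_1$.
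\item[iv)] If $z=\xi$ and $j_0=*$, it is the single entry $(v,\lambda,\theta,j_1,j_2,r)$, called an \textbf{ordinal end}. Here $\lambda$ is as in Lemma~\ref{free} for $M_0$, and $\theta=\cf\xi$. With $\alpha=\sup(M_2\cap\lambda)$, we let $r=\min(C_\xi\setminus\alpha)$ if this exists and is in $M_3$, and $r=*$ otherwise.
\end{itemize}
\end{defn}

Entries are tagged with their kind and are coded as members of $H$. The recursion in i) stops, because $\pi_a(\xi)<\xi$ for $\xi>0$. All the ingredients of a record are in $M_3$, so \emph{each frame has only countably many records}.

Two suitably interlaced frames process an object in the same way:

\begin{lem}\label{inter}
Let $f=(t,M_0,\dots,M_3)$ and $f'=(t',M_0',\dots,M_3')$ be frames. Let $z$ be a subset of $H$ or an ordinal in $\cc\setminus M_0'$. Suppose:
\begin{itemize}
\item[1)] $M_0\subseteq M_0'\subseteq M_1\subseteq M_1'$;
\item[2)] every $j_0$ in $R_f(z)$ is in $t'$, and every $j_0$ and $v$ in $R_{f'}(z)$ is in $M_0$;
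\item[3)] any $j_1$ in $R_f(z)$ is in $M_0'\cup\{*\}$, and any $j_1$ in $R_{f'}(z)$ is in $M_1\cup\{*\}$.
\end{itemize}
Then either both records are smooth, or they terminate in the ordinal ends $R_f(\xi)$ and $R_{f'}(\xi)$ of a single ordinal $\xi$, which is free over $M_1'$.
\end{lem}

\begin{proof}
Let $a=j(M_0,z)$ and $a'=j(M_0',z)$. If $a'\neq*$, then $a'\in M_0$ and $\pi_{a'}(z)\notin M_0$, so $a\neq*$ and $a\leq a'$. Suppose $a\neq*$. Then $a\in t'$. If $\pi_a(z)$ were in $M_0'$, it would be in the first $v$ of $R_{f'}(z)$, and hence in $M_0$. So $\pi_a(z)\notin M_0'$, whence $a'\neq*$ and $a'\leq a$.

Thus $a=a'$, and if this is not $*$ we can repeat the argument for the ordinal $\pi_a(z)\notin M_0'$. Eventually we reach an object free over both $M_0$ and $M_0'$. By 3) and Lemma~\ref{up}, it is free over $M_1$, and then over $M_1'$.
\end{proof}

The second alternative will be excluded by means of the next notion.

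\begin{defn}
Let $Y,Z\subseteq H$ be countable. An ordinal end of a frame $f$ is \textbf{$(Y,Z)$-safe} if it is not $R_f(\xi)$ for any $\xi$ which is free over some hull $M$ with $Y\subseteq M\subseteq Z$.
\end{defn}

Safety is preserved when $Y$ grows or $Z$ shrinks.

\begin{lem}\label{safe}
In the notation of iv), an ordinal end is $(Y,Z)$-safe if either
\begin{itemize}
\item[a)] $\theta=\omega$ and $M_0,\lambda\in Y$,
\item[or b)] $Z\subseteq M_3$, $\lambda\in Y$, and there is a $\gamma\in Y\cap\lambda$ such that $\cf\gamma\geq\theta$, $\sup(Z\cap\gamma)<\alpha<\gamma$, and $r\in\gamma\cup\{*\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi$ and $M$ be a counterexample. In case a), $\xi=\sup(M_0\cap\lambda)\in M$, which is absurd. In case b), $\gamma<\xi$ by Lemma~\ref{free}c). So $C_\xi\cap\gamma$ has order type less than $\theta$, and is bounded in $\gamma$. Its supremum is in $M$ by freeness, and hence is below $\alpha$. Therefore $\min(C_\xi\setminus\alpha)=\min(C_\xi\setminus\gamma)$. By freeness again, this ordinal is in $M\subseteq M_3$. So it equals $r$, and $r\geq\gamma$, a contradiction.
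\end{proof}

The ordinals $\gamma$ will be supplied by:

\begin{lem}\label{ceil}
Let $J$ be finite, and for $l\in J$ let $\theta_l<\lambda_l$ be regular uncountable cardinals. Let $T\subseteq\prod_{l\in J}(\lambda_l\times\lambda_l)$. Suppose that for every choice of $\beta_l<\lambda_l$, some $\langle(\alpha_l,r_l)\rangle\in T$ has $\alpha_l>\beta_l$ for all $l$. Then there are $\gamma_l<\lambda_l$ with $\cf\gamma_l\geq\theta_l$ such that for every choice of $\beta_l<\gamma_l$, some member of $T$ has $\beta_l<\alpha_l<\gamma_l$ and $r_l<\gamma_l$ for all $l$.
\end{lem}

\begin{proof}
We induct on $|J|$. Let $\lambda$ be the largest $\lambda_l$, and let $J'=\{l:\lambda_l=\lambda\}$. There are fewer than $\lambda$ tuples $b=\langle\beta_l:l\notin J'\rangle$, and fewer than $\lambda$ restrictions of members of $T$ to $J\setminus J'$. So for each $b$ there is such a restriction $s_b$, with its $\alpha_l$'s above $b$, having extensions in $T$ with $\min_{l\in J'}\alpha_l$ arbitrarily large below $\lambda$.

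Close off to obtain $\gamma<\lambda$ of cofinality $\max_{l\in J'}\theta_l$ such that, for every $b$ and every $\beta<\gamma$, some extension of $s_b$ in $T$ has $\beta<\alpha_l<\gamma$ and $r_l<\gamma$ for $l\in J'$. Let $\gamma_l=\gamma$ for $l\in J'$, and apply the induction hypothesis to the set of all $s_b$.
\end{proof}

\section{Cells and Rich Families}

For $\Phi\subseteq H$ and $i\in\omega$, let $\Phi^i=\{u:(i,u)\in\Phi\}$. If $\Phi^1$ is a well-ordering of a subset of $H$, we say $\Phi$ is \textbf{ranked}; its \textbf{rank} is the order type of $\Phi^1$.

\begin{defn}
A \textbf{plain atom} is a pair $a=(f,R)$, where $f$ is a frame and $R=R_f(\Phi)$ for some $\Phi\subseteq H$. Its \textbf{extent} is $[a]=\{\Phi:R_f(\Phi)=R\}$.

Suppose $R$ is smooth with trace $E$. Let $W\subseteq H$ be a countable set including $M_1$, and let $D\subseteq W$ satisfy $D\cap M_0=E$. The \textbf{deviation} of a set $\Phi$ with record $R$ is:
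\begin{itemize}
\item $*$, if $\Phi\cap W=D$;
\item the least $u\in M_1\cap(\Phi\mathbin{\triangle}D)$, if there is one; we call $u$ an \textbf{early point};
\item otherwise, the pair $(u,R_f(\iota(u)))$, where $u$ is least in $W\cap(\Phi\mathbin{\triangle}D)$; we call $u$ a \textbf{late point}.
\end{itemize}
If $q$ is the deviation of some such $\Phi$, then $a=(f,R,W,D,q)$ is a \textbf{refined atom} with \textbf{window} $W$. Its extent $[a]$ consists of the sets with record $R$ and deviation $q$. It is \textbf{confirming} if $q=*$.

Two atoms are \textbf{compatible} if their extents are disjoint or both are confirming.
\end{defn}

\begin{defn}
By recursion, a \textbf{cell} is a tuple $c=(n,\varepsilon,a,F)$, where $n\in\omega$ is its \textbf{level}, $\varepsilon\in2$, $a$ is an atom, and $F$ is a finite set of cells, its \textbf{children}. Write $d\leq c$ if $d$ is $c$ or a descendant of $c$. We require:
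\begin{itemize}
\item[(C1)] the children of $c$ have level $\geq n$;
\item[(C2)] if $d$ and $d'$ are $\leq$ distinct children of $c$, then $d\neq d'$ and their atoms are compatible;
\item[(C3)] if $a=(f,R,W,D,*)$ is confirming, then some $w<c$ is in $D^0$.
\end{itemize}
\end{defn}

Cells are members of $H$. By (C2), the cells $\leq c$ form a finite tree with root $c$, in which incomparable cells have compatible atoms. We list the atoms occurring in this tree in increasing order, and call them the \emph{atoms in $c$}. We speak similarly of the hulls, traces and windows in $c$. We say:
\begin{itemize}
\item $c$ \textbf{tests} $t$ if $t$ is included in the first coordinate of every frame in $c$;
\item $c$ is \textbf{$(Y,Z)$-safe} if every ordinal end in $c$ is, relative to the frame of its atom;
\item a family $\mc O$ of subsets of $H$ \textbf{blocks} $c$ if some \emph{plain} atom in $c$ has a smooth record with trace $\Theta\cap M_0$, where $\Theta\in\mc O$ and $M_0$ comes from the frame of that atom.
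\end{itemize}

The \textbf{form} of an atom is the finite information obtained by forgetting the values of its parts. It specifies whether the atom is plain or refined, the kind of its deviation, the kinds of the entries of its records, and where $*$ occurs. Suppose each refined atom $(f,R,W,D,q)$ is assigned a \textbf{guide}, that is, a ranked $\Theta\subseteq H$ with $\Theta\cap W=D$. We then give \textbf{dates} to the parts of an atom, including the parts of the record attached to a late point:
\begin{center}
\begin{tabular}{c|l}
date & items\\\hline
$-1$ & every $v$ and $j_0$; $\lambda$ and $\theta$ \quad (the \textbf{old} items)\\
$0$ & $t$, $M_0$, $j_1$, the trace, the early point\\
$1$ & $M_1$, $j_2$\\
$2$ & $M_2$, $M_3$, $r$\\
$(\rho,0)$ & the late point, if the guide has rank $\rho$\\
$(\rho,1)$ & the window, if the guide has rank $\rho$
\end{tabular}
\end{center}
The pairs come after $2$ and are ordered lexicographically.

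\begin{defn}
Let $Q$ be a non-empty set of cells, all with the same number of atoms. Suppose that for each $l$, the $l$-th atoms in the members of $Q$ have the same form and the same old items, and, if refined, are assigned the same guide. For $c,c'\in Q$, write $c\sim_s c'$ if corresponding atoms have the same items of every date $<s$. We call $Q$, with these guides, \textbf{rich} if the following hold for all $c\in Q$. Here $Y$ and $Z$ range over countable subsets of $H$.
\begin{itemize}
\item[(R0)] For every $Z$ and every countable $\mc O\subseteq\mc P(H)$, some $c'\in Q$ is not blocked by $\mc O$ and has all its hulls $M_0$ including $Z$.
\item[(R1)] For every $Z$, some $c'\sim_1c$ in $Q$ has all its hulls $M_1$ including $Z$.
\item[(R2)] There is a $Y$ such that for every $Z$, some $c'\sim_2c$ in $Q$ is $(Y,Z)$-safe.
\item[(R3)] For every $Z$ and every rank $\rho$ of a guide, some $c'\sim_{(\rho,1)}c$ in $Q$ has all its windows of date $(\rho,1)$ including $Z$.
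\end{itemize}
A set $\mc A$ of cells is \textbf{abundant} if for every finite $t\subseteq H$ and every $n$, it includes a rich family whose members test $t$ and have level $\geq n$. A ranked $\Psi\subseteq H$ is \textbf{large} if $\Psi^0$ is abundant, as witnessed by rich families whose guides all have rank less than that of $\Psi$.
\end{defn}

There are only $\cc$ pairs $(t,n)$, while every ordinal below $\cc^+$ is a rank. Hence every abundant set is $\Psi^0$ for some large $\Psi$. We shall need large sets whose largeness can be recognized from a countable trace.

\begin{lem}\label{label}
There is a collection of large sets, which we call \textbf{labels}, such that:
\begin{itemize}
\item[a)] every abundant set is $\Phi^0$ for some label $\Phi$;
\item[b)] if $\Phi$ is a label, $N$ is a submodel, and $\Theta\in N$ is a subset of $H$ with $\Theta\cap N=\Phi\cap N$, then $\Theta$ is large.
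\end{itemize}
\end{lem}

\begin{proof}
Expand $(H,\in)$ by the finitely many relations among members of $H$ used above, such as ``$c$ is a cell'' and ``$c$ is $(Y,Z)$-safe''. The resulting structure $\mathfrak H$ belongs to every submodel. We claim there is a first-order sentence $\varphi$ such that $\Psi$ is large if and only if $(\mathfrak H,\Psi^0,\Psi^1,G)\models\varphi$ for some $G\subseteq H$.

The set $G$ codes the rich families, their guides, and order embeddings which compare the relevant ranks. Well-foundedness is first-order, since $H$ is closed under countable sequences. The only remaining quantifier over subsets of $H$ is in (R0). We show (R0) is equivalent to:
\begin{quote}
For all countable $Z\subseteq H$ and countable $\mc T\subseteq\mc P(Z)$, there is a finite $Q'\subseteq Q$, with all its hulls $M_0$ including $Z$, such that no family $\{\Theta_T:T\in\mc T\}$ satisfying $\Theta_T\cap Z=T$ blocks every member of $Q'$.
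\end{quote}
This is first-order, since only the traces of the $\Theta_T$ on a countable set matter. It implies (R0): enlarge $Z$ so that distinct members of $\mc O$ have distinct traces on it. Conversely, the systems $\langle\Theta_T\rangle$ form a compact subspace of $(2^H)^{\mc T}$. If the hulls $M_0$ in $c$ include $Z$, then the systems blocking $c$ form a closed set, because a trace $E$ can only come from $\Theta_{E\cap Z}$. By (R0) these closed sets have empty intersection, so finitely many of them do. This proves the claim.

Call $\Phi$ a label if $\mathfrak H_\Phi=(\mathfrak H,\Phi^0,\Phi^1,\Phi^2)\models\varphi$ and
\[
\Phi^3=\{(k,\bar u,m):m\in e(g_k(\bar u))\}
\]
for some complete list $\langle g_k:k\in\omega\rangle$ of Skolem functions for $\mathfrak H_\Phi$. Then a) is clear. For b), let $\bar u$ be a tuple from $N\cap H$. The set $\{m\in\omega:(k,\bar u,m)\in\Theta^3\}$ is in $N$ and equals $e(g_k(\bar u))$, so $g_k(\bar u)\in N$. Thus $N\cap H$ is elementary in $\mathfrak H_\Phi$. It is also elementary in $\mathfrak H_\Theta$, since $\Theta\in N$. The two induced structures coincide, so $\mathfrak H_\Theta\models\varphi$.
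\end{proof}

\section{Generic Points}

\begin{defn}
Let $c$ be a cell whose atom has frame $f$. For each label $\Phi$, $c$ makes the following \textbf{demands} on a set of cells:
\begin{itemize}
\item[(D1)] it should contain a cell of the same level as $c$, whose atom begins with $f$ and $R_f(\Phi)$;
\item[(D2)] if the atom of $c$ is $(f,R,W,D,q)$ and $R_f(\Phi)=R$, it should contain a cell with atom $(f,R,W,D,q')$, where $q'$ is the deviation of $\Phi$.
\end{itemize}
A \textbf{point} is a non-empty, downward closed, upward directed set $x$ of cells, with no largest element, which meets the demands of its cells of least level. That least level is the \textbf{level} of $x$.
\end{defn}

Each cell makes only countably many distinct demands. Applying (D1) and then, if necessary, (D2), we see:
\begin{equation}\label{names}
\text{each point contains, for each label $\Phi$, a cell whose atom $a$ has $\Phi\in[a]$.}
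\end{equation}

\begin{thm}\label{generic}
Let $N_0$ be a submodel, let $t\in N_0$ be a finite subset of $H$, and let $n\in\omega$. There are distinct points $y_\varepsilon$, $\varepsilon\in2^\omega$, of level $n$, with countable union, such that:
\begin{itemize}
\item[a)] each $y_\varepsilon$ meets each abundant $\mc A\in N_0$;
\item[b)] if a set $\mc A\in N_0$ of cells contains a cell of level $n$ from some $y_\varepsilon$, then $\mc A$ includes a rich family whose members test $t$ and have level $n$.
\end{itemize}
\end{thm}

The proof takes the rest of this section. We choose a cell from each large set in $N_0$, fixing the items of all these cells one date at a time. We then attach the chosen cells to an increasing chain of cells of level $n$.

Call a pair $(A,B)$ of countable sets $B\subseteq A\subseteq H$ an \textbf{obstacle} if $\Theta\cap A\neq B$ for all $\Theta\in N_0\cap\mc P(H)$. A cell \textbf{avoids} $(A,B)$ if all its hulls $M_0$ include $A$ and all its traces $E$ satisfy $E\cap A\neq B$.

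\begin{lem}\label{avoid}
Let $Q\in N_0$ be rich and let $Z\subseteq H$ be countable. Given finitely many obstacles, some $c\in Q$ avoids them all, is not blocked by $N_0\cap\mc P(H)$, and has all its hulls $M_0$ including $Z$.
\end{lem}

\begin{proof}
As $Z$ and $\mc O$ vary, the sets of witnesses to (R0) have the finite intersection property. Let $\mc U\in N_0$ be an ultrafilter on $Q$ containing them all. If the $l$-th atoms have smooth records, with traces $E_l(c)$, let
\[
\Theta_l=\{u\in H:\{c:u\in E_l(c)\}\in\mc U\}\in N_0 .
\]
For each such $l$ and each given obstacle $(A,B)$, pick $u\in A\cap(\Theta_l\mathbin{\triangle}B)$. For $\mc U$-almost all $c$, $E_l(c)$ agrees with $\Theta_l$ at $u$. So $\mc U$-almost every $c$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
\textbf{Step 1: choosing cells from the large sets.}
List the large sets in $N_0$ as $\Psi_k$, $k\in\omega$, allowing repetitions. (If there are none, omit the cells $c_k$ in what follows.) Enumerate $N_0\cap H$ as $\{m_i:i\in\omega\}$. Recursively choose a rich $Q_k\subseteq\Psi_k^0$ such that:
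\begin{itemize}
\item $Q_k$ and its guides are in $N_0$, and the guides have rank less than that of $\Psi_k$;
\item the members of $Q_k$ have level $>n$;
\item they test a finite set which includes $t$ and contains $m_i$ and the old items of $Q_i$, for all $i<k$.
\end{itemize}
This is possible by elementarity, since the old items of each $Q_i$ are in $N_0$. We now choose cells $c_k\in Q_k$ and revise each of them finitely often.

\emph{Date $0$.} Choose submodels $N_0\in L_0\in L_1\in\cdots$ and cells $c_k\in Q_k\cap L_{k+1}$ by means of Lemma~\ref{avoid}, so that $c_k$ is not blocked by $N_0\cap\mc P(H)$ and its hulls $M_0$ include $L_k\cap H$. Let $N_1=\bigcup_kL_k$. We must say which obstacles $c_k$ avoids.

A plain atom whose trace $E$ is not of form $\Theta\cap M_0$ with $\Theta\in N_0$ determines the obstacle $(M_0,E)$. A refined atom with trace $E$, guide $\Theta\in N_0$ and early point $u$, whose $M_0$ includes $N_0\cap H$, determines the obstacle
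\[
\big(M_0\cup\{u\},\ E\cup(\{u\}\setminus\Theta)\big).
\]
This is an obstacle because $\Theta$ is the only subset of $H$ in $N_0$ with trace $E$ on $M_0$. In both cases, the obstacle $(A,B)$ satisfies $\Phi\cap A=B$ for every $\Phi$ in the extent of the atom. We require $c_k$ to avoid the obstacles determined by the atoms in $c_i$, for $i<k$. By bookkeeping, we also arrange that each obstacle in $N_1$ is avoided by all but finitely many $c_k$.

\emph{Date $1$.} Choose submodels $N_1\in L_0'\in L_1'\in\cdots$ as follows. Given $L_k'$, use (R1) to replace $c_k$ by a $\sim_1$-equivalent member of $Q_k$ whose hulls $M_1$ include $L_k'\cap H$. Let $Y_k$ witness (R2) for the new $c_k$, and put $c_k$ and $Y_k$ into $L_{k+1}'$. Let $N_2=\bigcup_kL_k'$.

\emph{Date $2$.} Choose a submodel $N_3$ containing $N_2$. Replace each $c_k$ by a $\sim_2$-equivalent member of $Q_k$ which is $(Y_k,N_3\cap H)$-safe.

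\emph{Later dates.} Go through the ordinals $\rho\in N_0\cap\cc^+$ in increasing order. Choose a submodel $N^\rho$ containing $N_3$, all earlier $N^\sigma$, and the current values of all the $c_k$. Let $W_\rho=N^\rho\cap H$. If $Q_k$ has a guide of rank $\rho$, use (R3) to replace $c_k$ by a $\sim_{(\rho,1)}$-equivalent member of $Q_k$ whose windows of date $(\rho,1)$ include $W_\rho$.

From now on $c_k$ denotes the final value. Each revision preserves what was arranged at earlier dates. Moreover:
\begin{align}
&\text{every late point of date $(\rho,0)$ in any $c_k$ is in $W_\rho$;}\label{late}\\
&\text{if $\Psi_k$ has rank $\rho$, then $c_k\in W_\rho$.}\label{witness}
\end{align}
Statement \eqref{witness} holds because the last revision of $c_k$ takes place before stage $\rho$.

\medskip\noindent\textbf{Step 2: the atoms of level $n$.}
Let $\bar f=(t,N_0\cap H,\dots,N_3\cap H)$. We define a countable set of \emph{native atoms}. Consider each record $R$ of a subset of $H$ with respect to $\bar f$.
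\begin{itemize}
\item If $R$ is not smooth, or its trace is not $\Theta\cap N_0$ for any $\Theta\in N_0\cap\mc P(H)$, then the plain atom $(\bar f,R)$ is native.
\item If $R$ is smooth with trace $\Psi_k\cap N_0$, and $\rho$ is the rank of $\Psi_k$, then all the refined atoms $(\bar f,R,W_\rho,\Psi_k\cap W_\rho,q)$ are native. Their guide is $\Psi_k$.
\item Otherwise $R$ contributes nothing. By Lemma~\ref{label}b), such an $R$ is not the record of a label.
\end{itemize}
There is at least one native atom, since a subset of $\omega$ outside $N_0$ has a record which is not smooth. Observe that the items of a native atom of dates $-1,0,1,2$ lie in $N_0,N_1,N_2,N_3$ respectively, except for the hull $N_3\cap H$ itself.

\medskip\noindent\textbf{Step 3: compatibility.}
We claim that an atom $a$ is compatible with every atom $a'$ in $c_k$ in each of two cases:
\begin{itemize}
\item[(I)] $a$ is an atom in $c_i$, and $i<k$;
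\item[(II)] $a$ is native, and $k$ is sufficiently large, depending on $a$.
\end{itemize}
Let $f$ and $f'$ be the frames of $a$ and $a'$, with hulls $M_0,\dots,M_3$ and $M_0',\dots,M_3'$. In case (II), take $k$ so large that $c_k$ tests the set of old items of $a$, that the items of $a$ of dates $0$ and $1$ are in $L_k$ and $L_k'$ respectively, and that $c_k$ avoids the obstacle determined by $a$, if there is one. In both cases we then have:
\begin{itemize}
\item $N_0\cap H\subseteq M_0\subseteq M_0'\subseteq M_1\subseteq M_1'$;
\item $c_k$ tests the set of old items of $a$, and the old items of $a'$ are in $M_0$;
\item the items of date $0$ of $a$ are in $M_0'$, and those of $a'$ are in $M_1$.
\end{itemize}
So Lemma~\ref{inter} applies to any $z$ whose records occur in $a$ and $a'$, provided $z\notin M_0'$ when $z$ is an ordinal.

The second alternative of that lemma is impossible. Indeed, let $\xi$ be as it describes. In case (I), $Y_i\subseteq M_1'\subseteq N_3\cap H$, which contradicts the safety of $c_i$. In case (II), $M_1'\subseteq M_2=N_2\cap H$ and $j(M_2,\xi)\in M_1'\cup\{*\}$. By Lemma~\ref{up}, $\xi$ is free over $M_2$. Since $Y_k\subseteq M_2\subseteq N_3\cap H$, this contradicts the safety of $c_k$.

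Now suppose $\Phi\in[a]\cap[a']$. By what we have just shown, both records of $\Phi$ are smooth, and the trace of $a'$ is $\Phi\cap M_0'$. If $a$ determined an obstacle, $c_k$ would therefore fail to avoid it. So $a$ is refined and has no early point. Let $\Theta\in N_0$ be its guide. Then $\Phi\cap M_1=\Theta\cap M_1$, so the trace of $a'$ is $\Theta\cap M_0'$. As $c_k$ is not blocked by $\{\Theta\}$, $a'$ is refined. Its guide is in $N_0$ and agrees with $\Theta$ on $N_0\cap H$, so equals $\Theta$. An early point of $a'$ would lie in $M_1$, where $\Phi$ and $\Theta$ agree, so $a'$ has none.

Let $\rho$ be the rank of $\Theta$. Both windows include $W_\rho$. By \eqref{late} and the definition of the native atoms, a late point of either atom is in $W_\rho$. Hence if one atom has a late point, both do, and by minimality it is the same point $u$. But then $\iota(u)\notin M_0'$, and Lemma~\ref{inter} applied to the ordinal $\iota(u)$ yields its second alternative. So neither atom has a late point, and both are confirming. This proves the claim.

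\medskip\noindent\textbf{Step 4: the points.}
List the native atoms as $b_i$, $i\in\omega$, allowing repetitions. Choose $0=k_{-1}<k_0<k_1<\cdots$ so that $b_i$ is compatible with all atoms in $c_k$ for $k\geq k_i$, and so that if $b_i$ is refined, its guide is $\Psi_k$ for some $k<k_i$. For $\varepsilon\in2^\omega$ let
\[
d_i=\big(n,\ \varepsilon(i),\ b_i,\ \{d_{i-1}\}\cup\{c_k:k_{i-1}\leq k<k_i\}\big),
\]
omitting $d_{i-1}$ when $i=0$.

These are cells. (C1) is clear. Different $c_k$'s have no frame in common, and their descendants have level $>n$; with Step 3, this gives (C2). For (C3), if $b_i$ is confirming with guide $\Psi_k$, $k<k_i$, then $c_k<d_i$ is a witness by \eqref{witness}.

Let $y_\varepsilon$ be the downward closure of $\{d_i:i\in\omega\}$. Its cells of level $n$ are exactly the $d_i$, and their demands are met by Step 2. So the $y_\varepsilon$ are distinct points of level $n$. Their union is countable, since $d_i$ depends only on $\varepsilon\restriction(i+1)$. Every abundant set in $N_0$ is $\Psi_k^0$ for some $k$, and $c_k\in y_\varepsilon\cap\Psi_k^0$. This proves a).

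\medskip\noindent\textbf{Step 5: reflection.}
Let $\mc A\in N_0$ contain $d=d_i$. Every refined atom in $d$ has been assigned a guide in $N_0$. Begin with the family of all members of $\mc A$ which have level $n$, test $t$, have the same forms and old items as $d$, and admit the same guides. This family is in $N_0$ and contains $d$.

We prune it at the dates $s=(\rho,1)$, for $\rho$ the rank of a guide, and at $s=2$ and $s=1$, taking these finitely many dates in \emph{decreasing} order. At date $s$ we discard every $\sim_s$-class of the current family for which the corresponding condition (R3), (R2) or (R1) fails. Later prunings discard unions of $\sim_s$-classes, so they do not disturb the condition secured at date $s$. All the families obtained are in $N_0$. It suffices to show that $d$ is never discarded and that the last family satisfies (R0).

At date $(\rho,1)$, all items of $d$ of earlier date are in $N^\rho$. So the class of $d$ is in $N^\rho$. If (R3) failed for it, there would be a counterexample $Z\in N^\rho$. But then $Z\subseteq W_\rho$, and $d$ itself is a witness for $Z$. Date $1$ is treated in the same way, using $N_1$. Likewise, a counterexample $(Z,\mc O)$ to (R0) for the last family could be found in $N_0$. But $d$ is a witness for any such pair, since its hulls $M_0$ include $N_0\cap H$ and it is not blocked by $N_0\cap\mc P(H)$.

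It remains to treat date $2$. Let $Q'$ be the $\sim_2$-class of $d$ in the current family; then $Q'\in N_2$. Let $I$ be the set of $l$ such that the $l$-th atom in $d$ is native. Let $J$ be the set of $l\in I$ for which that atom has an ordinal end with $\theta_l>\omega$. Every member of $Q'$ has values $(\alpha_l,r_l)\in\lambda_l\times\lambda_l$ for $l\in J$, where we read $r_l=*$ as $0$. Let $Y'\in N_2$ be the union of the $Y_k$ for $k<k_i$.

Let $T$ be the set of tuples $p\in\prod_{l\in J}(\lambda_l\times\lambda_l)$ such that for every countable $Z\subseteq H$, there is a member of $Q'$ in which:
\begin{itemize}
\item the tuple $\langle(\alpha_l,r_l):l\in J\rangle$ is $p$;
\item the atoms with index in $I$ have $M_3\supseteq Z$;
\item the ordinal ends of the other atoms are $(Y',Z)$-safe.
\end{itemize}
Then $T\in N_2$. The tuple of $d$ is in $N_3$, and $d$ is a witness for every $Z\in N_3$. By elementarity that tuple is in $T$. Its $\alpha_l$ is $\sup(N_2\cap\lambda_l)$, so by elementarity of $N_2$, $T$ satisfies the hypothesis of Lemma~\ref{ceil}. Let $\gamma_l$, $l\in J$, be given by that lemma.

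Obtain $Y$ by adding to $Y'$ the $\gamma_l$, all the $\lambda$'s occurring in $d$, and the element $N_0\cap H$. Given a countable $Z$, choose $p\in T$ with $\sup(Z\cap\gamma_l)<\alpha_l<\gamma_l$ and $r_l<\gamma_l$ for $l\in J$. Take a member of $Q'$ witnessing $p\in T$ for this $Z$. It is $(Y,Z)$-safe: Lemma~\ref{safe}b) applies to the indices in $J$, and Lemma~\ref{safe}a) to the other ordinal ends with index in $I$. Thus (R2) holds for $Q'$, and b) is proved.
\end{proof}

\section{Two Dowker Spaces}

Let $X$ be the set of points, and for a cell $c$ let $V_c=\{x\in X:c\in x\}$. Since points are directed, the $V_c$ form a base for a topology $\tau_0$.

If $c\in x$, then by (C2) the cells of $x$ above $c$ form a chain $c=c_0<c_1<\cdots$, each a child of the next. This chain is cofinal in $x$. It follows that:
\begin{itemize}
\item points are countable, so the base is point-countable and, by Theorem~\ref{generic}, $|X|=\cc$;
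\item no point properly includes another, so $\tau_0$ is $T_1$;
\item any two sets $V_d$ with $d\geq c$ are nested or disjoint;
\item the map $x\mapsto\langle c_k\rangle$ embeds $V_c$ in a countable product of discrete spaces, so $V_c$ is metrizable and zero-dimensional.
\end{itemize}
Let $X_n$ be the set of points of level $\geq n$. The $X_n$ are $\tau_0$-closed and decreasing, and their intersection is empty.

\begin{defn}
For $A\subseteq X$, let $\mc A(A)=\{c:V_c\cap A=\emptyset\}$. We call $A$ \textbf{small} if $\mc A(A)$ is abundant.
\end{defn}

Subsets of small sets are small.

\begin{lem}\label{small}
Every small set is included in a $\tau_0$-clopen set which is a disjoint union of sets $V_c$.
\end{lem}

\begin{proof}
Let $A$ be small, and let $\Phi$ be a label with $\Phi^0=\mc A(A)$. Call a cell \emph{minimal} if $\Phi$ is in the extent of its atom, but not in the extent of the atom of any smaller cell. By \eqref{names}, every point contains a minimal cell. Distinct minimal cells in a point are incomparable, so have compatible atoms, so both have confirming atoms.

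Let $U$ be the union of the $V_c$ for $c$ minimal with non-confirming atom. These $V_c$ are therefore pairwise disjoint, and $X\setminus U$ is the union of the $V_c$ for $c$ minimal with confirming atom. So $U$ is clopen. If $x\notin U$, then by (C3), $x$ contains a member of $\Phi^0$, so $x\notin A$.
\end{proof}

\begin{lem}\label{big}\mbox{}
\begin{itemize}
\item[a)] No $X_n$ is covered by countably many small sets.
\item[b)] Suppose $A$ and $B$ are not small, and $A_k$, $k\in\omega$, are small. Then there are $\cc$ points, with countable union, which are in the $\tau_0$-closures of both $A$ and $B$, and in the $\tau_0$-closure of no $A_k$.
\end{itemize}
\end{lem}

\begin{proof}
a) Apply Theorem~\ref{generic}a) with an $N_0$ containing the small sets.

b) There are $t$ and $n$ such that neither $\mc A(A)$ nor $\mc A(B)$ includes a rich family whose members test $t$ and have level $\geq n$. Apply Theorem~\ref{generic} with an $N_0$ containing $t$, $A$, $B$ and the $A_k$. By its clause b), if $d\in y_\varepsilon$ has level $n$, then $V_d$ meets both $A$ and $B$. These $V_d$ form a base at $y_\varepsilon$. By its clause a), $y_\varepsilon$ has a neighbourhood missing $A_k$.
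\end{proof}

Singletons are closed, so by Lemma~\ref{big}b) they are small. By Lemma~\ref{small}, each point then has a clopen neighbourhood of form $V_c$. Thus $(X,\tau_0)$ is Hausdorff, zero-dimensional and locally metrizable.

We next refine $\tau_0$, following van Douwen. We include the short proof.

\begin{lem}[cf.\ \cite{vD}]\label{refine}
There is a locally compact, locally countable topology $\tau\supseteq\tau_0$ on $X$ such that if the $\tau_0$-closures of two countable sets have $\cc$ points in common, then their $\tau$-closures meet.
\end{lem}

\begin{proof}
List all such pairs of countable sets as $(A_\xi,B_\xi)$, $\xi<\cc$. Choose distinct points $z_\xi$ in the $\tau_0$-closures of both $A_\xi$ and $B_\xi$, with $z_\xi\notin\bigcup_{\eta\leq\xi}(A_\eta\cup B_\eta)$. Let $K(x)=\{x\}$ if $x$ is not one of the $z_\xi$.

At stage $\xi$, $K(s)$ is already defined for $s\in A_\xi\cup B_\xi$. Take a decreasing $\tau_0$-clopen base $\{G_m:m\in\omega\}$ at $z_\xi$. Pick $s_m\in G_m$, alternately from $A_\xi$ and $B_\xi$, and let
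\[
K(z_\xi)=\{z_\xi\}\cup\bigcup_{m\in\omega}\big(K(s_m)\cap G_m\big).
\]
By induction, each $K(x)$ is countable, and each $w\in K(x)$ has a $\tau_0$-neighbourhood $O$ with $K(w)\cap O\subseteq K(x)$. So the sets $K(x)\cap O$, for $x\in O\in\tau_0$, form open neighbourhood bases for a topology $\tau\supseteq\tau_0$. Every neighbourhood of $z_\xi$ includes all but finitely many of the sets $K(s_m)\cap G_m$. By induction again, each $K(x)$ is $\tau$-compact. Finally, $s_m\to z_\xi$ in $\tau$.
\end{proof}

From now on, topological terms refer to $\tau$ unless we say otherwise. We shall use Lemma~\ref{refine} in the following form.

\begin{lem}\label{catch}
Let $\mc D$ be a countable set of cells such that $\{V_d:d\in\mc D\}$ includes $\tau_0$-neighbourhood bases at $\cc$ points.
\begin{itemize}
\item[a)] Two closed sets, each of which meets $V_d$ for every $d\in\mc D$, must intersect.
\item[b)] If $\mc F$ is a discrete family of closed sets, then some $V_d$, $d\in\mc D$, meets only finitely many members of $\mc F$.
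\end{itemize}
\end{lem}

\begin{proof}
For a), pick a point of each set in each $V_d$, and apply Lemma~\ref{refine}. If b) failed, we could recursively choose two disjoint subfamilies of $\mc F$ whose unions both meet every $V_d$. That contradicts a).
\end{proof}

From Lemmas~\ref{big}b) and \ref{catch}a) we get:

\begin{cor}\label{meet}
Of any two disjoint closed sets, at least one is small.
\end{cor}

\begin{lem}\label{allbut}
If $\mc F$ is a discrete family of non-empty closed sets, then after removing at most one member, its union is small.
\end{lem}

\begin{proof}
Index $\mc F$ injectively as $\{F_p:p\in I\}$, with $I\subseteq2^\omega$. By Corollary~\ref{meet}, there is a $q\in2^\omega$ such that $\bigcup\{F_p:p(k)\neq q(k)\}$ is small for each $k$. Let $A_k$ be the union of those $F_p$ for which $p$ first differs from $q$ at $k$. The $A_k$ form a discrete family of small closed sets. We claim their union $A$ is small.

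If not, Lemma~\ref{big}b) gives $\cc$ points, with countable union $\mc D$, which are in the $\tau_0$-closure of $A$ but of no $A_k$. Then every $V_d$, $d\in\mc D$, meets infinitely many $A_k$. This contradicts Lemma~\ref{catch}b).
\end{proof}

\begin{lem}\label{local}
If $\mc F$ is a discrete family of closed sets and $c$ is a cell, then $V_c$ has a partition into open sets, each meeting at most one member of $\mc F$.
\end{lem}

\begin{proof}
Call an open set \emph{good} if it has such a partition. Let $O$ be the union of the good $V_d$ with $d\geq c$. Every $\tau_0$-open subset of $O$ is a disjoint union of good sets $V_d$, and so is good. Suppose then that $P=V_c\setminus O$ is non-empty.

First, $P$ has no $\tau_0$-isolated point. For suppose $V_d\cap P=\{x\}$, where $d\geq c$. Take a compact open $G$ with $x\in G\subseteq V_d$ meeting at most one member of $\mc F$. Since $V_d\setminus\{x\}$ is good, so is $V_d\setminus G$. Hence $V_d$ is good, a contradiction.

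Call $d\geq c$ \emph{active} if $V_d$ meets $P$. For active $d$, $V_d$ meets at least two members of $\mc F$. Choose an active $d_\emptyset$ of least possible level $m$. All active cells above it have level $m$, and so do all points of $P\cap V_{d_\emptyset}$. Moving $d_\emptyset$ upward if necessary, we may assume that either
\begin{itemize}
\item[i)] for all active $d\geq d_\emptyset$, $V_d$ meets infinitely many members of $\mc F$,
\item[or ii)] for all active $d\geq d_\emptyset$, $V_d$ meets the same members of $\mc F$.
\end{itemize}

Enumerate the demands of each cell in type at most $\omega$. We choose active cells $d_s$ for $s\in2^{<\omega}$. Given $d_s$, take two distinct points of $P\cap V_{d_s}$. From them choose incomparable cells $d_{s0},d_{s1}>d_s$, so high that the first $|s|$ demands of every cell $\leq d_s$ of level $m$ are met below each of them. For every $p\in2^\omega$, the downward closure of $\{d_{p\restriction k}:k\in\omega\}$ is then a point, and these points are distinct. Lemma~\ref{catch}, applied to $\{d_s:s\in2^{<\omega}\}$, rules out both i) and ii).
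\end{proof}

\begin{proof}[Proof of the Main Theorem]
We show that $(X,\tau)$ satisfies 1) and $(X,\tau_0)$ satisfies 2).

Let $\mc F$ be a discrete family of non-empty closed sets. By Lemmas~\ref{allbut} and \ref{small}, there is a $\tau_0$-clopen $U$, a disjoint union of sets $V_c$, such that $X\setminus U$ meets at most one member of $\mc F$. By Lemma~\ref{local}, $X$ has a partition into open sets, each meeting at most one member of $\mc F$. So $(X,\tau)$ is collectionwise normal. A $\tau_0$-discrete family of $\tau_0$-closed sets is also such a family for $\tau$, and $U$ is $\tau_0$-metrizable. So $(X,\tau_0)$ is collectionwise normal too.

Let $O_n\supseteq X_n$ be open, for $n\in\omega$. By Lemma~\ref{big}a), $X_n$ is not small, so by Corollary~\ref{meet}, $X\setminus O_n$ is small. By Lemma~\ref{big}a) again, $\bigcap_nO_n\neq\emptyset$. Since the $X_n$ are closed in both topologies and decrease to the empty set, neither topology is countably paracompact \cite{Dowker}.

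Finally, let $A$ be a countably compact subspace of $(X,\tau)$. It is closed, by first countability, and it misses some $X_n$. So it is small, and by Lemma~\ref{small} it has a weaker metrizable topology. Hence it is compact. Thus $(X,\tau)$ includes no perfect pre-image of $\omega_1$. The remaining properties were established above.
\end{proof}

\section{PFA$(S)[S]$ and Small Dowker Spaces}

The following exclusion results are from \cite{Tall}. We state them under $\mathrm{MM}(S)[S]$, which is the hypothesis Dow and Tall \cite{DT} use to supply the collectionwise Hausdorffness on which they depend.

\begin{prop}[\cite{Tall,DT}]\label{tall}
$\mathrm{MM}(S)[S]$ implies that a locally compact normal space which includes no perfect pre-image of $\omega_1$ is paracompact, provided that
\begin{itemize}
\item[a)] it is hereditarily normal,
\item[or b)] it has Lindel\"of number $\leq\aleph_1$,
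\item[or c)] its separable closed subspaces are Lindel\"of.
\end{itemize}
\end{prop}

Tall pointed out that his arguments mostly yield full paracompactness, and suggested that weaker hypotheses should suffice for countable paracompactness. The continuum is $\aleph_2$ in the models of form $\mathrm{PFA}(S)[S]$ which he uses, and also under $\mathrm{MM}(S)[S]$; see \cite{DT}. So we have:

\begin{cor}
In those models, and whenever $\mathrm{MM}(S)[S]$ holds, there is a locally compact, first countable, collectionwise normal Dowker space of size $\aleph_2$ which includes no perfect pre-image of $\omega_1$.
\end{cor}

Thus the proviso in Proposition~\ref{tall} cannot be omitted, even if one asks only for countable paracompactness, and $\aleph_1$ cannot be raised to $\aleph_2$ in b). The same obstruction applies to any axiom which implies $\cc=\aleph_2$. At the other end, we can add local compactness to the properties of the first countable CH example of \cite{JKR}, although we make no claim of separability:

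\begin{cor}
CH implies there is a locally compact, first countable Dowker space of size $\aleph_1$.
\end{cor}

Good's theorem \cite{Good} says that a model without locally compact, first countable Dowker spaces must have large cardinals in an inner model. We now know that its continuum must be large as well:

\begin{cor}
If there is no locally compact Dowker space, or if there is no first countable one, then there is a weakly Mahlo cardinal $\leq2^{\aleph_0}$.
\end{cor}

Our hypothesis was needed only in Lemma~\ref{free}, where it prevents a free ordinal from being a regular cardinal. What is left of the question of existence in ZFC is the following.

\begin{prob}
Suppose there is a weakly Mahlo cardinal $\leq2^{\aleph_0}$. Must there be a locally compact Dowker space, or a first countable one?
\end{prob}

\end{document}
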